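\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\zero}{\mathbf{0}}

\title{A Short Proof of Stability for Interference Queueing Networks on Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a queue at every site of $\Z^d$, fed by Poisson arrivals and served at a rate equal to
its length divided by a weighted sum of the lengths of the queues around it. Sankararaman,
Baccelli and Foss gave a stability criterion for this network and computed the mean queue length
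in its minimal stationary regime. Their proof, like the later approaches to stability, goes
through the steady states of finite networks. We give a short proof that takes place entirely on
the infinite grid and rests on one drift identity. Applied to the network started empty, the
identity gives stability. Applied to the limit, it gives the exact mean. The argument also shows
that the minimal regime is the only translation invariant stationary regime with a finite first
moment, where the earlier uniqueness result required a finite second moment.
\end{abstract}

\section{Introduction}

This paper concerns the interference queueing network of Sankararaman, Baccelli and Foss
\cite{SBF}. Each site of $\Z^d$, $d\ge1$, carries a queue, and the queues receive customers from
independent Poisson processes of rate $\lambda>0$. They are coupled by an \emph{interference
sequence} $\{a_j\}_{j\in\Z^d}$, which is non-negative, finitely supported, and satisfies $a_0>0$
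and $a_j=a_{-j}$. When the queue lengths are $x=\{x_i\}_{i\in\Z^d}$, queue $i$ loses a customer at
rate
\[
R_i(x):=\frac{x_i}{I_i(x)},\qquad\text{where}\quad I_i(x):=\sum_{j\in\Z^d}a_jx_{i+j}
\quad\text{and}\quad 0/0:=0 .
\]
The model comes from wireless networks: a customer is a link with a file to send, and $I_i$ is the
interference that slows down the links at site $i$. Throughout, we write $A:=\sum_{j}a_j$.

Stability is understood in the sense of Loynes \cite{Loynes}. Let $x_{i;T}(s)$ be the length of
queue $i$ at time $s$ if the whole network is empty at time $-T$. This quantity is non-decreasing
in $T$, and the system is called \emph{stable} if its limit $x_{i;\infty}(s)$ is almost surely
finite. Our aim is a simple proof of the main theorem of \cite{SBF}.

\begin{theorem}[{\cite[Theorem 1.1]{SBF}}]\label{thm:main}
If $\lambda<1/A$, then the system is stable, $\{x_{i;\infty}(s)\}_{i\in\Z^d}$ is its minimal
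stationary solution, and for all $i\in\Z^d$ and $s\in\R$,
\[
\E[x_{i;\infty}(s)]=\frac{\lambda a_0}{1-\lambda A}.
\]
\end{theorem}

The theorem is proved in Section \ref{sec:cftp}, from a calculation made in Section
\ref{sec:rcl}. No result of \cite{SBF} is assumed. The only outside tools are textbook facts
about Poisson processes. A few more lines, given in Section \ref{sec:uniq}, yield the following.

\begin{proposition}\label{prop:uniq}
If $\lambda<1/A$, the minimal stationary solution is the only translation invariant stationary
solution with finite mean. If $\lambda\ge1/A$, there is no translation invariant stationary
solution with finite mean.
\end{proposition}

Uniqueness was obtained in \cite[Proposition 1.2]{SBF} among solutions with finite second moment,
and \cite[Section 1.1]{SBF} asks whether a translation invariant stationary solution can have a
finite first moment and an infinite second moment. For $\lambda<1/A$ the minimal solution has a
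finite second moment \cite{SS}, so Proposition \ref{prop:uniq} shows that the answer is no.

\subsection{Main Ideas in the Analysis}

Let $V(x)=x_0(I_0(x)+a_0)$. Under \emph{any} translation invariant law with mean queue length
$m<\infty$, stationary or not, the expected drift of $V$ equals
\[
2\lambda a_0-2(1-\lambda A)\,m .
\]
We use this twice. First, the network started empty is translation invariant and has all its
moments at each finite time, since a queue holds no more customers than it has received. Its mean
queue length increases with time. If it ever exceeded $\lambda a_0/(1-\lambda A)$, the drift would
stay below a negative constant from then on, which is impossible for a non-negative function.
This proves stability. Second, the jumps of $V$ are only linear in $x$, so a finite first moment
is enough for its drift to vanish in steady state. This identifies the mean.

\subsection{Organization of the Paper}

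Section \ref{sec:related} describes earlier proofs and what we borrow from them. Section
\ref{sec:setup} defines the process and its minimal stationary solution. Section \ref{sec:rcl}
derives the drift identity, and Sections \ref{sec:cftp} and \ref{sec:uniq} prove Theorem
\ref{thm:main} and Proposition \ref{prop:uniq}. Section \ref{sec:discussion} contains closing
remarks. The standard construction of the trajectories is written out in the Appendix.

\section{Related Work}\label{sec:related}

The proof in \cite[Sections 5--7]{SBF} has three stages. The network on a finite torus is first
shown to be positive recurrent, with exponential moments, by means of an auxiliary dominating
process. Rate conservation equations are then written for the torus and for a finite box, the
latter with boundary terms. Finally, the limits in the size of the box and in time are
interchanged. Shneer and Stolyar gave other proofs of stability for finite networks, using fluid
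limits \cite{SS0} and the fact that the service rates maximize a utility function \cite{SS0,SS}.
In \cite{SS} they bound second moments uniformly in the size of the network and pass to the
infinite grid, also for periodic arrival rates. Their bound can be combined with
\cite[Lemma 8.1]{SBF}, which computes the mean of a stationary solution with finite second moment,
to give a second route to Theorem \ref{thm:main}. Banerjee and Sankararaman \cite{BS} take
stability from \cite{SBF} and prove exponential tails, again by way of the torus. All these
arguments need the steady state of a finite network and a passage to infinite volume. The proof
below needs neither.

Its ingredients have clear precedents. The monotone backward coupling, the functional $x_0I_0$ and
the mass transport step in its drift are from \cite{SBF}, where the drift is evaluated in steady
state. Rate conservation for the total interference goes back to \cite{SB}. Bounding a long-run
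mean through the drift of a non-negative function is the usual Foster--Lyapunov argument
\cite{GZ}, and it is applied to finite networks in \cite{SS}. Truncating a test function that may
not be integrable is a familiar device in stationary queueing theory \cite{BB}. The construction
of the process is a graphical one in the manner of Harris \cite{Harris}. What we add is the
observation that the calculation of \cite{SBF} can be made on the infinite grid before any
stationary regime is known to exist, and with first moments only.

\section{Problem Setup}\label{sec:setup}

\subsection{Framework}

Let $\N=\{0,1,\dots\}$. Configurations are elements of $\N^{\Z^d}$, ordered coordinate-wise. We
write $\zero$ for the empty configuration and $e_i$ for a single customer at $i$. For every $x$,
\begin{equation}\label{eq:rates}
0\le R_i(x)\le 1/a_0\qquad\text{and}\qquad R_i(x)I_i(x)=x_i .
\end{equation}
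The driving data are independent Poisson point processes $(\mathcal A_i,\mathcal D_i)_{i\in\Z^d}$,
where $\mathcal A_i$ has intensity $\lambda$ on $\R$ and $\mathcal D_i$ has intensity $1$ on
$\R\times(0,1/a_0]$. Their atoms are the \emph{events} at site $i$. At an atom $t$ of
$\mathcal A_i$, the length $x_i$ goes up by one. At an atom $(t,u)$ of $\mathcal D_i$, it goes down
by one if $u\le R_i(x(t-))$. At all other times it is constant, and paths are right-continuous.

\subsection{Construction and Monotonicity}

\begin{lemma}\label{lem:construction}
Almost surely, for every $s\in\R$ and $y\in\N^{\Z^d}$, these rules define a unique trajectory
$\{\Phi_{s,t}(y)\}_{t\ge s}$ equal to $y$ at time $s$. The map $\Phi_{s,t}$ is determined by the
events in $(s,t]$, and
\begin{enumerate}
\item[(i)] each coordinate of $\Phi_{s,t}(y)$ depends on only finitely many coordinates of $y$;
\item[(ii)] if $y\le y'$, then $\Phi_{s,t}(y)\le\Phi_{s,t}(y')$.
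\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}. By uniqueness, $\Phi_{r,t}=\Phi_{s,t}\circ\Phi_{r,s}$ for
$r\le s\le t$, and a shift of the driving data in space or time shifts the trajectories in the
same way.

\subsection{Stability and Stationary Solutions}

For $s\ge-T$, set $x_{i;T}(s):=\Phi_{-T,s}(\zero)_i$. If $T'\ge T$, then by (ii),
\[
\Phi_{-T',s}(\zero)=\Phi_{-T,s}\bigl(\Phi_{-T',-T}(\zero)\bigr)\ge\Phi_{-T,s}(\zero).
\]
Hence $x_{i;\infty}(s):=\lim_{T\to\infty}x_{i;T}(s)$ exists in $\N\cup\{\infty\}$. The driving
data being shift invariant, the law of $X(s):=\{x_{i;\infty}(s)\}_{i\in\Z^d}$ is invariant under
translations of $\Z^d$ and is the same for all $s$.

\begin{definition}
The system is \textbf{stable} if $x_{0;\infty}(0)<\infty$ almost surely. A random configuration
$Y$, or its law, is a \textbf{stationary solution} if $\Phi_{0,t}(Y)$ has the law of $Y$ for all
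$t\ge0$, when $Y$ is taken independent of the events after time $0$. A stationary solution is
\textbf{minimal} if it is stochastically dominated by every stationary solution.
\end{definition}

\begin{lemma}\label{lem:minimal}
If the system is stable, then $X(0)$ is the minimal stationary solution.
\end{lemma}

\begin{proof}
Each coordinate of $\Phi_{-T,0}(\zero)$ is an integer with a finite limit, so it equals that limit
for large $T$. By (i), we may let $T\to\infty$ in
$\Phi_{-T,t}(\zero)=\Phi_{0,t}(\Phi_{-T,0}(\zero))$, which gives $X(t)=\Phi_{0,t}(X(0))$ for
$t\ge0$. As $X(0)$ is independent of the events after time $0$ and has the law of $X(t)$, it is
stationary. If $Y$ is a stationary solution independent of the driving data, then
$\Phi_{-T,0}(Y)$ has the law of $Y$ and dominates $\Phi_{-T,0}(\zero)$ by (ii). Letting
$T\to\infty$ gives minimality.
\end{proof}

\section{Rate Conservation Arguments}\label{sec:rcl}

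For a function $f$ of finitely many coordinates, define the drift
\[
\G f(x):=\sum_{i\in\Z^d}\Bigl(\lambda\,[f(x+e_i)-f(x)]+R_i(x)\,[f(x-e_i)-f(x)]\Bigr).
\]
The sum is finite, and the second term is read as $0$ when $x_i=0$. Let $x(t)=\Phi_{0,t}(Y)$, with
$Y$ independent of the events after time $0$. Dynkin's formula
\begin{equation}\label{eq:dynkin}
\E[f(x(t))]-\E[f(Y)]=\int_0^t\E[\G f(x(s))]\,ds
\end{equation}
holds if $f$ is bounded, and also if $f$ is a polynomial and $Y=\zero$. To see this, write
$f(x(t))-f(Y)$ as the sum of its jumps, which occur at the events of finitely many sites. Then
apply the compensation formula \cite{Bremaud}: if $N$ is a Poisson process with intensity measure
$\nu$, and $H$ is predictable with $\E\int|H|\,d\nu<\infty$, then $\E\int H\,dN=\E\int H\,d\nu$.
The integrability is clear for bounded $f$. For $Y=\zero$ it holds because, for $s\le t$, the
length $x_i(s)$ is at most the Poisson variable $\mathcal A_i((0,t])$.

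We use the non-negative polynomial
\begin{equation}\label{eq:V}
V(x):=x_0\bigl(I_0(x)+a_0\bigr)=a_0\,x_0(x_0+1)+\sum_{j\ne0}a_j\,x_0x_j .
\end{equation}

\begin{proposition}\label{prop:drift}
If $Y$ is a translation invariant random configuration with $\E[Y_0]<\infty$, then
\[
\E[\G V(Y)]=2\lambda a_0-2(1-\lambda A)\,\E[Y_0].
\]
\end{proposition}

\begin{proof}
The drift of $x_0(x_0+1)$ is $2\lambda+2(\lambda-R_0)x_0$. For $j\ne0$, the drift of $x_0x_j$ is
$(\lambda-R_0)x_j+(\lambda-R_j)x_0$. Adding up,
\[
\G V=2\lambda a_0+(\lambda-R_0)I_0+\sum_{j\in\Z^d}a_j(\lambda-R_j)\,x_0 .
\]
Evaluate this at $Y$; every term is integrable because the rates are bounded. Translating by $-j$
gives $\E[(\lambda-R_j)Y_0]=\E[(\lambda-R_0)Y_{-j}]$. Since $a_j=a_{-j}$, the last sum therefore
has the same expectation as $(\lambda-R_0)I_0$. By \eqref{eq:rates}, this expectation is
$\lambda A\,\E[Y_0]-\E[Y_0]$.
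\end{proof}

\begin{lemma}\label{lem:mean}
If $Y$ is a translation invariant stationary solution with $\E[Y_0]<\infty$, then
\[
(1-\lambda A)\,\E[Y_0]=\lambda a_0 .
\]
\end{lemma}

\begin{proof}
Let $V_K:=\min(V,K)$. By \eqref{eq:dynkin} and stationarity, $\E[\G V_K(Y)]=0$. For each $x$, we
have $\G V_K(x)=\G V(x)$ once $K$ is large. By \eqref{eq:V}, changing $x_i$ by one changes $V$,
and hence $V_K$, by at most $2I_0(x)+2a_0$ if $i=0$, and by at most $a_ix_0$ if $i\ne0$. Thus, for
all $K$,
\[
|\G V_K(Y)|\le(\lambda+1/a_0)\bigl(2I_0(Y)+2a_0+AY_0\bigr),
\]
and the right side is integrable. Dominated convergence gives $\E[\G V(Y)]=0$, and Proposition
\ref{prop:drift} completes the proof.
\end{proof}

\section{Coupling From the Past -- Proof of Theorem \ref{thm:main}}\label{sec:cftp}

\begin{proof}
Let $x(t):=\Phi_{0,t}(\zero)$ be the network started empty, and let $m(t):=\E[x_0(t)]$. The
configuration $x(t)$ is translation invariant and $m(t)\le\lambda t<\infty$. By \eqref{eq:dynkin}
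and Proposition \ref{prop:drift},
\begin{equation}\label{eq:key}
0\le\E[V(x(t))]=2\lambda a_0\,t-2(1-\lambda A)\int_0^t m(s)\,ds .
\end{equation}
A shift in time shows that $m(t)=\E[x_{0;t}(0)]$, so by monotone convergence $m(t)$ increases to
$\E[x_{0;\infty}(0)]\in[0,\infty]$. Since $\lambda A<1$, it follows from \eqref{eq:key} that
\[
\E[x_{0;\infty}(0)]=\lim_{t\to\infty}\frac1t\int_0^t m(s)\,ds\le\frac{\lambda a_0}{1-\lambda A}.
\]
In particular the system is stable, and $X(0)$ is the minimal stationary solution by Lemma
\ref{lem:minimal}. It is translation invariant and has finite mean, so Lemma \ref{lem:mean} turns
the last inequality into an equality. Finally, the law of $x_{i;\infty}(s)$ depends on neither $i$
nor $s$.
\end{proof}

\section{Proof of Proposition \ref{prop:uniq} -- Uniqueness of the Stationary Solution}
\label{sec:uniq}

\begin{proof}
Let $Y$ be a translation invariant stationary solution with finite mean, independent of the
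driving data. As $\lambda a_0>0$, Lemma \ref{lem:mean} forces $\lambda A<1$, which is the second
assertion. It also gives $\E[Y_0]=\E[x_{0;\infty}(0)]$, by Theorem \ref{thm:main}. Now
$\Phi_{-T,0}(Y)$ has the law of $Y$ and dominates $\Phi_{-T,0}(\zero)$, and both are integer
valued. So for each $i$,
\[
\mathbb P\bigl[\Phi_{-T,0}(Y)_i\ne x_{i;T}(0)\bigr]\le\E[Y_0]-m(T)\longrightarrow0
\qquad\text{as }T\to\infty .
\]
Hence $Y$ and $X(0)$ have the same finite-dimensional distributions.
\end{proof}

\section{Discussion and Conclusion}\label{sec:discussion}

Since no finite approximation is made, the geometry of $\Z^d$ plays no part in the proof. The same
argument applies on any countable group, amenable or not: write $ij$ for $i+j$ and $j^{-1}$ for
$-j$, and let translations act by left multiplication.

Two questions of \cite{SBF} are not settled here. One is the conjecture that the system is
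unstable whenever $\lambda>1/A$. Lemmas \ref{lem:minimal} and \ref{lem:mean} give only that
$\E[x_{0;\infty}(0)]=\infty$ for $\lambda\ge1/A$. The other is whether a translation invariant
stationary solution can have infinite mean.

\appendix
\section{Construction of the Process -- Proof of Lemma \ref{lem:construction}}\label{app}

\begin{proof}
Let $S:=\{j:a_j>0\}$. The events at each site occur at rate $c:=\lambda+1/a_0$, and almost surely
no two events are simultaneous. A \emph{chain} from $i$ in $(s,t]$ is a sequence of events, at
sites $i_1=i,i_2,\dots,i_n$ and times $t\ge t_1>\dots>t_n>s$, such that $i_{k+1}-i_k\in S$ for
every $k<n$. The expected number of such chains of length $n$ is
\[
|S|^{n-1}\,\frac{(c(t-s))^n}{n!},
\]
which is summable in $n$. So almost surely there are finitely many chains from $i$ in $(s,t]$,
simultaneously for all $i$ and all integers $s<t$, and hence for all real $s<t$.

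\emph{Existence and uniqueness.} Fix $s$ and $y$. The \emph{depth} of an event at site $i$ and
time $t>s$ is the greatest length of a chain in $(s,t]$ that begins with it. The rules prescribe
the outcome of this event, that is, the change it makes to $x_i$, in terms of the values $x_j(t-)$
for $j\in i+S$. Each such value is $y_j$ plus the outcomes of the finitely many events at $j$ in
$(s,t)$, and those events have smaller depth. By induction on the depth, there is exactly one way
to assign all outcomes. No queue becomes negative, since $R_i=0$ when $x_i=0$. The value $x_i(t)$
is computed in finitely many steps from the events on the chains from $i$ in $(s,t]$, from $y_i$,
and from the values $y_j$ with $j\in k+S$ for some site $k$ on these chains. This gives
measurability and (i).

\emph{Monotonicity.} Let $x$ and $x'$ be the trajectories started from $y\le y'$. We show by
induction on the depth that $x_i(t)\le x'_i(t)$ for every event at a site $i$ and time $t>s$. The
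induction hypothesis and $y\le y'$ give $x_j(t-)\le x'_j(t-)$ for all $j\in i+S$. The order at $i$
can break only if $x_i(t-)=x'_i(t-)$ and a customer leaves in $x'$ but not in $x$. But when these
two lengths are equal, $R_i(x(t-))\ge R_i(x'(t-))$, so a departure in $x'$ is also a departure in
$x$. This proves (ii).
\end{proof}

\begin{thebibliography}{10}

\bibitem{BB} F.~Baccelli and P.~Br\'emaud.
\newblock {\em Elements of Queueing Theory}, 2nd edition. Springer, 2003.

\bibitem{BS} S.~Banerjee and A.~Sankararaman.
\newblock Ergodicity and steady state analysis for interference queueing networks.
\newblock arXiv:2005.13051, 2020.

\bibitem{Bremaud} P.~Br\'emaud.
\newblock {\em Point Processes and Queues: Martingale Dynamics}. Springer, 1981.

\bibitem{GZ} P.~W. Glynn and A.~Zeevi.
\newblock Bounding stationary expectations of Markov processes.
\newblock In {\em Markov Processes and Related Topics: A Festschrift for Thomas G. Kurtz},
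pages 195--214. Institute of Mathematical Statistics, 2008.

\bibitem{Harris} T.~E. Harris.
\newblock Nearest-neighbor Markov interaction processes on multidimensional lattices.
\newblock {\em Advances in Mathematics}, 9:66--89, 1972.

\bibitem{Loynes} R.~M. Loynes.
\newblock The stability of a queue with non-independent inter-arrival and service times.
\newblock {\em Proceedings of the Cambridge Philosophical Society}, 58:497--520, 1962.

\bibitem{SB} A.~Sankararaman and F.~Baccelli.
\newblock Spatial birth-death wireless networks.
\newblock {\em IEEE Transactions on Information Theory}, 63(6), 2017. arXiv:1604.07884.

\bibitem{SBF} A.~Sankararaman, F.~Baccelli and S.~Foss.
\newblock Interference queueing networks on grids.
\newblock {\em Annals of Applied Probability}, 29(5):2929--2987, 2019.
Numbering refers to arXiv:1710.09797.

\bibitem{SS0} S.~Shneer and A.~Stolyar.
\newblock Stability conditions for a decentralised medium access algorithm: single- and multi-hop
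networks.
\newblock arXiv:1810.08711, 2018.

\bibitem{SS} S.~Shneer and A.~Stolyar.
\newblock Stability and moment bounds under utility-maximising service allocations: finite and
infinite networks.
\newblock {\em Advances in Applied Probability}, 52, 2020. arXiv:1812.01435.

\end{thebibliography}

\end{document}
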